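\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
}

\def\ra{\rightarrow}
\def\dra{\dashrightarrow}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Qb{\overline{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\H{{\rm H}}
\def\s{\sigma}
\def\om{\omega}

\title{Density of rational points on\\ symmetric powers of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field. Its rational
points are {\em potentially dense} if they become Zariski dense over some
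finite extension. This is expected whenever $X$ is rationally connected or
has Kodaira dimension zero (\cite{campana}, \cite{harris-tsch}).
Bogomolov and Tschinkel proved it for K3 surfaces with an elliptic fibration
or with infinitely many automorphisms \cite{BT-K3}. In dimension three the
literature gives no such theorem for conic bundles, for sextic double solids,
or for elliptic Calabi--Yau threefolds. Each of these is covered by surfaces
with many rational points. But the surfaces move over a curve of large genus,
so only finitely many of them are defined over a given number field.

Can this curve be made harmless? It can, at the price of replacing $X$ by
the symmetric power $X^{(n)}=X^n/{\mathfrak S}_n$.

\begin{defn}
Rational points on $X$ are {\em stably dense} if there is a number field $K$
such that $X^{(n)}(K)$ is Zariski dense in $X^{(n)}$ for all sufficiently
large $n$.
\end{defn}

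If $X$ is a rationally connected or Calabi--Yau threefold, then $X^{(n)}$ is
again rationally connected or of Kodaira dimension zero, so it falls under
the same conjectures. Density in $X^{(n)}$ asks for much more than the
density in $X$ of points of bounded degree, which holds on every variety:
the $n$ points have to move independently.

Our main result is:

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective threefold over a number field. Rational
points on $X$ are stably dense in each of the following cases:
\begin{enumerate}
\item $X$ is rationally connected and birational to a conic bundle, a del
Pezzo fibration, a genus one fibration, or a smooth Fano threefold;
\item $X$ is a Calabi--Yau threefold with an elliptic fibration which has a
rational section;
\item $X$ is dominated by a threefold fibered over a curve, of any genus,
whose geometric generic fiber is a rational, abelian, bielliptic or Enriques
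surface, or a K3 surface with a genus one fibration or an infinite
automorphism group.
\end{enumerate}
\end{thm}

Here Calabi--Yau means that ${\cal K}_X=0$ and $\H^1(X,{\cal O}_X)=0$.
There are no genericity assumptions, and no bound on the degree of the
discriminant of a conic bundle. The minimal model program gives:

\begin{cor}\label{cor:rc}
Rational points are stably dense on all rationally connected threefolds over
number fields, with the possible exception of those birational to members of
a bounded family of singular Fano threefolds.
\end{cor}

For surfaces the method leaves no exceptions:

\begin{thm}\label{thm:surfaces}
Rational points are stably dense on every surface over a number field which
is not of general type.
\end{thm}

This includes all elliptic surfaces, whether or not they have rational or
elliptic multisections. Symmetric powers of a surface of general type are of
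general type \cite{arapura}, so the theorem is optimal if the Bombieri--Lang
conjecture holds. We also treat a family of Calabi--Yau threefolds of Picard
rank one (\ref{prop:v5}).

\begin{rem}
These results fall short of the conjectures themselves. We prove nothing new
for $n=1$. In particular, the question raised in \cite{BT-K3} about the
general K3 surface of Picard rank one is not answered here.
\end{rem}

Rational points on symmetric powers were first studied from this point of
view by Hassett and Tschinkel \cite{HT}. They treated curves, suitable
symmetric powers of an arbitrary K3 surface, and the symmetric square of a
sextic double solid. Cadorel, Campana and Rousseau studied when symmetric
powers are special \cite{CCR}. Bartsch, Javanpeykar and Levin proved potential
density for symmetric powers of certain non-special surfaces, such as
$C\times\P^1$ \cite{BJL}. Section 2 develops the ideas of these papers.
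For $n=1$, potential density is known for all smooth Fano threefolds other
than sextic double solids (\cite{harris-tsch}, \cite{BT-ell}), for some sextic
double solids \cite{CT}, and for some fibered Calabi--Yau threefolds
\cite{BHPT}.

The idea of the proof is this. In \cite{BT-K3} points are spread along an
elliptic fibration from a non-torsion multisection, whose own rational points
must be dense. We show that the same operation preserves stable density.
On an elliptic surface every multisection is then admissible. On an elliptic
threefold, every multisection which is not of general type becomes admissible.
We build such multisections from one-parameter families of curves of genus at
most one, and in the Calabi--Yau case we find these curves by an infinitesimal
Noether--Lefschetz argument.

\section{Symmetric powers}

Varieties are irreducible and defined over $\Qb$, unless another field is
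named. For brevity we call a variety stably dense if its rational points are.
Finitely many varieties and maps can always be defined over a common number
field, and density persists when this field is enlarged.

\subsection{Generalities}

We will use two standard facts. An abelian variety over $\Qb$ has a point
whose multiples are Zariski dense (see \cite{HT}). Any finite set of points
on a quasi-projective variety of positive dimension lies on an irreducible
curve.

\begin{lm}\label{lm:basic}
Curves are stably dense. If $X$ is stably dense, then so are $X\times\P^r$
and all varieties dominated by $X$.
\end{lm}

{\em Proof.}
Let $C$ be a smooth projective curve of genus $g$. Choose $K$ so that $C$ has
a $K$-point and its Jacobian has dense $K$-points. For $n\ge 2g-1$ the variety
$C^{(n)}$ is a Zariski locally trivial projective bundle over the Jacobian.
This gives the first claim.

Over the locus of $n$ distinct points, $(X\times\A^r)^{(n)}\ra X^{(n)}$ is a
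vector bundle, by \'etale descent. Finally, a dominant rational map induces
dominant rational maps of symmetric powers. \hfill$\Box$

\begin{lm}\label{lm:divisors}
Let $Z$ be smooth and projective and let $W$ be stably dense. Suppose that
$f_i:W\dra Z$ are rational maps, all defined over one number field, whose
images are divisors $D_i$ of unbounded degree. Then $Z$ is stably dense.
\end{lm}

{\em Proof.}
It is enough to show that $\bigcup_i D_i^n$ is dense in $Z^n$ for every $n$.
If it is not, there are an ample line bundle $L$ on $Z$ and a nonzero section
$$
s\in \H^0(Z^n,L^{\boxtimes n})=\H^0(Z,L)^{\otimes n}
$$
vanishing on all $D_i^n$. Choose $i$ so that $D_i$ has larger degree than the
members of $|L|$. Then $\H^0(Z,L)\ra\H^0(D_i,L)$ is injective. So is its
$n$-th tensor power, a contradiction. \hfill$\Box$

\subsection{Abelian fibrations}

Let $W$ be a variety with function field $F=\Qb(W)$. An abelian variety over
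$F$ is {\em constant} if it is of the form $A_0\times_{\Qb}F$. In that case
the elements of $A_0(\Qb)$ are its {\em constant points}. An $F$-point with a
nonzero constant multiple, or of finite order, is constant, because it is a
rational map $W\dra A_0$ with finite image. Algebraic subgroups of a constant
abelian variety are the closures of their torsion points. Hence they, and the
corresponding quotients, are defined over $\Qb$.

\begin{defn}
Let $A$ be an abelian variety over $F$. A point $\s\in A(F)$ is {\em free} if
for every surjective homomorphism $u:A\ra A'$ over $F$ with $A'\neq0$ the
point $u(\s)$ has infinite order and, when $A'$ is constant, is not constant.
\end{defn}

\begin{prop}\label{prop:free}
Let $Y\ra W$ be a fibration whose generic fiber is an abelian variety $A$
with a free point $\s$. If $W$ is stably dense, then so is $Y$.
\end{prop}

{\em Proof.}
After shrinking $W$ we may assume that $W$ is smooth, $Y$ is an abelian scheme
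and $\s$ is a section. The sections $m\s$, $m\in\Z$, induce morphisms
$W^{(n)}\ra Y^{(n)}$. All of them, for all $m$ and $n$, are defined over one
number field. It therefore suffices to show that the multiples of
$s=(\s,\dots,\s)$ are dense in the generic fiber of $Y^n\ra W^n$.

Suppose that they are not. Then $ms$ lies in a proper abelian subvariety for
some $m\ge1$. By Poincar\'e reducibility there is an endomorphism $h\ne0$ of
the generic fiber with $h(ms)=0$. Since $W^n$ is normal, $h$ extends to the
abelian scheme $Y^n$ (\cite{FC}, I.2.7). It is nonzero on some factor, say the
first. A homomorphism of abelian schemes over a connected base which vanishes
on one fiber is zero. So $h$ is nonzero on the first factor of every fiber.

Fix $w\in W(\Qb)$ and restrict to the generic point of
$W\times\{(w,\dots,w)\}$. There the fiber is $G=A\times A_0$, with
$A_0=Y_w^{n-1}$ constant, and $s=(\s,s_0)$, with $s_0$ constant. Write
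$h=h_1+h_2$, where $h_1:A\ra G$ and $h_2:A_0\ra G$. We have $h_1\neq0$ and
$$
m\,h_1(\s)=-m\,h_2(s_0).
$$
The image $I$ of $h_2$ is a constant abelian variety, and $h_2(s_0)$ is a
constant point of it. If $h_1(A)\not\subset I$, then $A\ra G/I$ is a nonzero
homomorphism which kills $m\s$. If $h_1(A)\subset I$, then $h_1(A)$ is a
nonzero constant quotient of $A$ in which the image of $\s$ is constant.
Both are impossible for a free point. \hfill$\Box$

\begin{lm}\label{lm:curve}
A nonzero abelian variety over the function field of a curve acquires a free
point over a finite extension.
\end{lm}

{\em Proof.}
Spread it out to an abelian scheme $Y\ra C$ over a smooth curve. Pick a fiber
$Y_c$ and a point $P\in Y_c$ with dense multiples. Let $\Gamma\subset Y$ be an
irreducible curve through $P$, the origin of $Y_c$, and a point of another
fiber. Its normalization $C'$ dominates $C$. The tautological section $\s$ of
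$Y\times_CC'$ takes the value $P$ at some $c_1\in C'$ and the value $0$ at
some $c_0\in C'$.

A nonzero quotient $A'$ of the generic fiber has good reduction on $C'$, and
the quotient map $u$ extends to a fiberwise surjective homomorphism of abelian
schemes. The section $u(\s)$ has infinite order at $c_1$ and vanishes at
$c_0$. Hence it is neither torsion nor constant. \hfill$\Box$

\begin{defn}
A variety is of {\em curve type} if it is dominated by a variety fibered over
a curve, whose geometric generic fiber is dominated by the product of an
abelian variety and a projective space. Either factor may be a point.
\end{defn}

If $X$ is of curve type and $E$ is an elliptic curve, then $X\times E$ is of
curve type as well.

\begin{cor}\label{cor:curve-type}
Varieties of curve type are stably dense.
\end{cor}

{\em Proof.}
Replace the base curve by a finite cover. The variety is then dominated by
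$Y\times\P^r$, where $Y$ is either a curve or an abelian fibration over a curve
with a free point (\ref{lm:curve}). Apply \ref{lm:basic} and \ref{prop:free}.
\hfill$\Box$

\subsection{Surfaces}

We will need the following strengthening of the Bogomolov--Mumford theorem.
It is part of the case $g=1$ of \cite{CG}, Theorem A.

\begin{thm}{\rm (Chen--Gounelas)}\label{thm:CG}
A projective K3 surface over an algebraically closed field of characteristic
zero is covered by a one-parameter family of integral curves of geometric
genus one and positive self-intersection.
\end{thm}

\begin{prop}\label{prop:surfaces}
A surface which is not of general type is of curve type.
\end{prop}

{\em Proof.}
Surfaces of Kodaira dimension $-\infty$ or $1$ are birationally fibered in
curves of genus at most one. A surface of Kodaira dimension $0$ is dominated
by an abelian surface $A$ or by a K3 surface. In the first case use
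$\P^1\times A\ra\P^1$, and in the second use \ref{thm:CG}. \hfill$\Box$

\

Together with \ref{cor:curve-type}, this proves Theorem \ref{thm:surfaces}.

\section{Elliptic fibrations}

\subsection{Multisections}

Let $\pi:X\ra B$ be a genus one fibration of a projective threefold over a
surface.

\begin{prop}\label{prop:base-change}
Let $M\dra B$ be a dominant map from a surface which is not of general type.
Suppose that the generic fiber of $\pi$ has two points over $\Qb(M)$ whose
difference has infinite order. Then $X$ is stably dense.
\end{prop}

{\em Proof.}
Over $\Qb(M)$ the generic fiber becomes an elliptic curve $E$ with a point
$\s$ of infinite order. If $\s$ is free, apply Theorem \ref{thm:surfaces} and
\ref{prop:free}. If not, $E$ is isogenous over $\Qb(M)$ to a constant curve
$E_0$. Then $X$ is dominated by $M\times E_0$, which is of curve type by
\ref{prop:surfaces}. \hfill$\Box$

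\

Let $B^\circ$ be the open subset of the smooth locus of $B$ over which $\pi$
is smooth. Put $X^\circ=\pi^{-1}(B^\circ)$ and let ${\cal J}\ra B^\circ$ be
the Jacobian fibration. A {\em multisection} is an irreducible surface
$M\subset X$ which dominates $B$. If its degree over $B$ is $d$, it defines
the class map
$$
\tau_M:X^\circ\ra{\cal J},\qquad
p\mapsto{\cal O}_{X_{\pi(p)}}(dp)\otimes{\cal O}_X(-M)|_{X_{\pi(p)}}.
$$
For $p,p'$ in the same fiber we have $\tau_M(p)-\tau_M(p')=d(p-p')$.
In particular $\tau_M$ is finite and \'etale. As in \cite{BT-K3}, we call $M$
{\em torsion} if $\tau_M(M\cap X^\circ)\subset{\cal J}[m]$ for some $m\ge1$,
and an {\em $nt$-multisection} otherwise. A torsion multisection is finite and
\'etale over $B^\circ$, since there it is a component of
$\tau_M^{-1}({\cal J}[m])$. Any two of its points in a fiber over $B^\circ$
differ by a torsion class.

\begin{cor}\label{cor:nt}
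If $\pi$ has an $nt$-multisection which is not of general type, then $X$ is
stably dense.
\end{cor}

{\em Proof.}
Over $\Qb(M)$ we have the tautological point $p$ and its translate by
$\tau_M(p)$. Apply \ref{prop:base-change}. \hfill$\Box$

\

The use of a transversal family of elliptic curves was suggested, for K3
surfaces, in \cite{BT-K3}. In our setting the parameter curve of such a family
may have any genus, so it can be drawn through prescribed points.

\begin{prop}\label{prop:transversal}
Suppose that $X$ is covered by a family of curves of geometric genus at most
one whose general member is not contracted by $\pi$. Then $X$ is stably dense.
\end{prop}

{\em Proof.}
After normalizing and shrinking we have a smooth family ${\cal D}\ra T$ of
connected projective curves of genus at most one and a dominant morphism
$e:{\cal D}\ra X$. The image of $e$ contains a dense open set. So it contains
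two points $p,p'$ of one fiber over $B^\circ$ such that $p-p'$ has infinite
order. Choose $t,t'\in T$ whose curves pass through $p$ and $p'$. Choose
$t_1$ such that $\pi e({\cal D}_{t_1})$ is a curve, and $t_2$ such that
$\pi e({\cal D}_{t_2})$ is not contained in that curve.

Let $\Gamma\subset T$ be an irreducible curve through $t,t',t_1,t_2$.
The surface ${\cal D}_\Gamma$ is irreducible and is not of general type.
The closure $M$ of its image dominates $B$, by the choice of $t_1$ and $t_2$.
Thus $M$ is a multisection, and it is not of general type. It contains $p$ and
$p'$, so it is not torsion. \hfill$\Box$

\subsection{Bisections}

The next proposition supplies curves of genus one on elliptic Calabi--Yau
threefolds.

\begin{prop}\label{prop:twist}
Let $k$ be an algebraically closed subfield of $\C$, and let $E$ be an
elliptic curve over $k(t)$ given by
$$
y^2=x^3+a(t)x+b(t),\qquad \deg a\le12,\quad\deg b\le18.
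$$
Then there is a double cover $D\ra\P^1_k$ of genus one such that $E(k(D))$
contains a point of infinite order.
\end{prop}

We use Green's criterion (\cite{voisin}, Proposition 5.20). Let $V$ be a
rational variation of Hodge structure of weight two on a complex manifold $U$,
with $V^{2,0}\ne0$. Suppose that for some $u\in U$ and $\lambda\in V_u^{1,1}$
the map $\overline\nabla\lambda:T_uU\ra V_u^{0,2}$ is surjective. Then there
are points $u'$ near $u$ at which $V_{u'}$ has a nonzero rational class of
type $(1,1)$.

\

{\em Proof.}
After a change of the coordinate $t$ we may assume that $E$ has good reduction
at infinity. We also take the equation to be minimal. Let $\chi\le3$ be the
holomorphic Euler characteristic of the associated elliptic surface. Let
$U\subset\C^4$ be the set of quadruples $u=(u_1,\dots,u_4)$ of distinct points
of good reduction. Put $q_u=\prod(t-u_i)$, and let $S_u$ be the minimal
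elliptic surface of the quadratic twist of $E$ by $q_u$. It has fibers of type
$I_0^*$ over the $u_i$, and $\chi({\cal O}_{S_u})=\chi+2$. Its holomorphic
two-forms are
$$
\om_p=\frac{p(t)}{\sqrt{q_u(t)}}\,dt\wedge\frac{dx}{y},\qquad\deg p\le\chi .
$$
The Weierstrass models are equisingular, so the $S_u$ form a smooth family
over $U$. Let $V_u\subset\H^2(S_u,\Q)$ be the orthogonal complement of the zero
section and the components of the fibers. By the Lefschetz $(1,1)$-theorem and
the Shioda--Tate formula, the twist has positive rank over $\C(t)$ as soon as
$V_u$ has a nonzero rational $(1,1)$-class.

\

{\em Step 1: the derivative of the period map.}
Let $S_u^\circ$ be the complement of the zero section, the singular fibers and
the fiber at infinity. The kernel of $\H^2(S_u)\ra\H^2(S_u^\circ)$ is spanned
by the removed curves, so $V_u$ injects into $\H^2(S_u^\circ)$. A compact
cycle in $S_u^\circ$ stays away from the fibers over the $u_i$. Hence periods
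over it may be differentiated under the integral sign, and on $S_u^\circ$
$$
\nabla_{\partial/\partial u_i}[\om_p]=\tfrac12\,[\om_{p/(t-u_i)}].
$$
If $p(u_i)=0$, the form on the right is holomorphic on $S_u$. It follows that
the induced map $\overline\nabla_i:V_u^{2,0}\ra V_u^{1,1}$ is
$$
\om_p\mapsto p(u_i)\,\eta_i,\qquad\mbox{where }\eta_i=\overline\nabla_i\,\om_1 .
$$

{\em Step 2: no $\eta_i$ vanishes identically.}
By symmetry take $i=1$, and suppose that $\eta_1\equiv0$. Fix $u_2,u_3,u_4$ and
let $z=u_1-u_2$ vary in a small punctured disc. Over this disc $V^{2,0}$ is a
flat subbundle with a flat positive definite Hermitian form. We diagonalize its
monodromy and obtain
$$
\|\om_1\|^2=\sum_j|z|^{2\alpha_j}|f_j(z)|^2,
$$
with $\alpha_j$ real and $f_j$ holomorphic on the punctured disc. On the other
hand, up to a constant factor,
$$
\|\om_1\|^2=\int_{\C}\frac{\rho(t)}{|q_u(t)|}\,|dt\wedge d\bar t|,
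$$
where $\rho(t)$ is the area of the fiber $E_t$ with respect to $dx/y$.
The function $\rho$ is continuous and positive near $u_2$. So as $z\ra0$ the
integral tends to infinity and is $O(\log|z|^{-1})$. The upper bound forces
each $f_j$ to be meromorphic at $0$. Each nonzero term of the sum is then
asymptotic to a multiple of $|z|^{\beta}$, and the same bound gives
$\beta\ge0$. Thus the sum is bounded, a contradiction.

\

{\em Step 3: the criterion applies.}
Choose $u$ at which all $\eta_i$ are nonzero, and $\lambda\in V_u^{1,1}$ with
$\langle\lambda,\eta_i\rangle\ne0$ for all $i$. The transpose of
$\overline\nabla\lambda$ is the map
$$
V_u^{2,0}\ra\C^4,\qquad
\om_p\mapsto\bigl(-p(u_i)\langle\lambda,\eta_i\rangle\bigr)_{i=1,\dots,4}.
$$
It is injective, because $\deg p\le3$. So for some $u\in U$ the twist has
positive rank over $\C(t)$. In particular,
$$
q_u(t)\,y^2=x^3+a(t)x+b(t)
$$
has a solution $x,y\in\C(t)$ with $y\neq0$.

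\

{\em Step 4: descent to $k$.}
By the Nullstellensatz there is such a solution with $u\in U(k)$ and
$x,y\in k(t)$. In characteristic zero, torsion sections inject into every
fiber of the N\'eron model. For type $I_0^*$ this fiber is
${\mathbb G}_a\times(\Z/2\Z)^2$, so all torsion points of the twist over $k(t)$
are killed by $2$. As $y\ne0$, our point has infinite order. It gives the
required point of $E$ over the curve $D:w^2=q_u(t)$. \hfill$\Box$

\begin{cor}\label{cor:weierstrass}
Let $B$ be $\P^2$ or a Hirzebruch surface, and let $X$ be an elliptic threefold
$y^2=x^3+ax+b$ with $a\in\H^0(B,-4{\cal K}_B)$ and $b\in\H^0(B,-6{\cal K}_B)$.
Then $X$ is stably dense.
\end{cor}

{\em Proof.}
A pencil of lines, respectively the ruling, identifies $\Qb(B)$ with
$\Qb(s)(t)$. On its generic member $-{\cal K}_B$ has degree at most $3$. Apply
\ref{prop:twist}, with $k$ an algebraic closure of $\Qb(s)$ embedded in $\C$.
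The curve $D$ and the point of infinite order are defined over the function
field of some curve $C$. So $D$ is the generic fiber of a genus one fibration
$M\ra C$. The surface $M$ dominates $B$ and is not of general type. Now use
\ref{prop:base-change}. \hfill$\Box$

\section{Density of rational points}

\subsection{Families of surfaces}

{\em Proof of Theorem \ref{thm:main} (3).}
Let $Z\ra C$ be the given fibration and $S$ its geometric generic fiber. We are
free to replace $C$ by a finite cover, $S$ by a surface which dominates it, and
$Z$ by a smooth projective model. If $S$ is rational, abelian or bielliptic,
then $Z$ is of curve type. An Enriques surface is covered by a K3 surface with
a genus one fibration. So let $S$ be a K3 surface. We may assume that the
family of curves given by \ref{thm:CG}, and one of its integral members $R$ of
geometric genus one, are defined over $\Qb(C)$.

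Suppose first that $S$ has a genus one fibration, which we take to be defined
over $\Qb(C)$. It induces a genus one fibration on a model of $Z$. The curves
of \ref{thm:CG} cover $Z$. They are not contracted, since they have positive
self-intersection on $S$. Hence \ref{prop:transversal} applies.

Suppose now that ${\rm Aut}(S)$ is infinite. This group acts faithfully on the
K3 lattice, so it has a torsion free subgroup of finite index. Choose an
element $g$ of infinite order, and assume that it is defined over $\Qb(C)$.
The class of $R$ is nef and big, so its stabilizer is finite. Thus the classes
of the curves $g^i(R)$ are distinct. They have the same square, and by the
Hodge index theorem their degrees are unbounded. Therefore their closures
$D_i\subset Z$ have unbounded degree. The surface $D_0$ is birationally fibered
in curves of genus one, so it is stably dense. The birational map $g$ of $Z$
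is defined over a number field, and so are all the maps $g^i:D_0\dra D_i$ at
once. We conclude by \ref{lm:divisors}. \hfill$\Box$

\begin{rem}
A K3 surface of Picard rank at least $5$ has a genus one fibration. So
Theorem \ref{thm:main} (3) covers every threefold of Kodaira dimension one,
except possibly those whose Iitaka fibers are K3 surfaces of generic Picard
rank at most $4$.
\end{rem}

\subsection{Rationally connected threefolds}

\begin{prop}\label{prop:conic}
Let $B$ be a surface covered by curves of geometric genus at most one. Let
$X\dra B$ be a fibration whose generic fiber is a smooth quadric of dimension
at least one or a smooth cubic hypersurface of dimension at least two. Then $X$
is of curve type, and hence stably dense.
\end{prop}

{\em Proof.}
Choose a dominant map $B'\dra B$, where $B'\ra C$ is a surface fibered in
curves of genus at most one. Let $D$ be the geometric generic fiber of
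$B'\ra C$. By Tsen's theorem the quadric or cubic has a point over the function
field of $D$. It is therefore unirational over this field (for cubics see
\cite{kollar}). So the geometric generic fiber of $X\times_BB'\ra C$ is
dominated by $D\times\P^r$. \hfill$\Box$

\begin{prop}\label{prop:sextic}
Every double cover $X$ of $\P^3$ branched along a smooth sextic surface $S$ is
stably dense.
\end{prop}

{\em Proof.}
The tangent plane at a general point of $S$ cuts out a sextic curve whose only
singularity is one node. Its preimage in $X$ is birational to a K3 surface.
The lines through the node define a genus one fibration on this surface.
Let $C\subset S$ be an irreducible curve through such a point. The Gauss map of
$S$ is finite, so the tangent planes along $C$ cover $\P^3$. Thus
Theorem \ref{thm:main} (3) applies. \hfill$\Box$

\begin{rem}
This is the construction of \cite{CT}. There the curve $C$ must have genus at
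most one, which forces $S$ to be special. For even $n$, potential density on
$X^{(n)}$ already follows from \cite{HT}.
\end{rem}

{\em Proof of Theorem \ref{thm:main} (1).}
The base of a rationally connected conic bundle is a rational surface, so
\ref{prop:conic} applies. A del Pezzo fibration is of curve type. If $X$ has a
genus one fibration, then the rational curves through a general point are not
contracted by it, and \ref{prop:transversal} applies. Smooth Fano threefolds
other than sextic double solids have potentially dense points
(\cite{harris-tsch}, \cite{BT-ell}), and then so do all their symmetric powers,
over the same field. The remaining case is \ref{prop:sextic}. \hfill$\Box$

\

{\em Proof of Corollary \ref{cor:rc}.}
By \cite{mori}, a rationally connected threefold is birational to a conic
bundle, a del Pezzo fibration, or a $\Q$-factorial terminal Fano threefold of
Picard rank one. The latter form a bounded family \cite{kawamata}, and
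Theorem \ref{thm:main} (1) covers the smooth ones. \hfill$\Box$

\begin{exam}
Consider the 95 families of weighted Fano hypersurfaces of index one. The
general member is birational to a genus one fibration, except in the families
with numbers 3, 60, 75, 84, 87 and 93 \cite{CP}. Family 3 consists of the sextic
double solids, and the general member of family 87 has potentially dense points
\cite{CT}. So stable density holds for the general member of 91 of these
families. We have no result for the other four.
\end{exam}

\subsection{Calabi--Yau threefolds}

{\em Proof of Theorem \ref{thm:main} (2).}
By results of Grassi and Gross (\cite{gross}, Section 2), $X$ is birational to
a Weierstrass model $y^2=x^3+ax+b$ over a surface $B$, with
$a\in\H^0(B,-4{\cal K}_B)$ and $b\in\H^0(B,-6{\cal K}_B)$. Here $B$ is $\P^2$,
a Hirzebruch surface or an Enriques surface. The first two cases are
\ref{cor:weierstrass}. In the third, $a$ and $b$ become constants on the K3
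cover $S$ of $B$. So $X$ is dominated by the product of $S$ and an elliptic
curve, which is of curve type by \ref{prop:surfaces}. \hfill$\Box$

\

It is not necessary for $X$ itself to have a fibration. Let $V\subset\P^6$ be
the smooth del Pezzo threefold of degree $5$, with hyperplane class $H$.
A double cover of $V$ branched along a smooth surface in $|4H|$ is a
Calabi--Yau threefold of Picard rank one.

\begin{prop}\label{prop:v5}
For general $S\in|4H|$, the double cover $X\ra V$ branched along $S$ is stably
dense.
\end{prop}

{\em Proof.}
We recall the geometry of lines on $V$ (\cite{FN}, \cite{iliev}). They are
parametrized by a plane $\Sigma$, and the universal line $L\ra\Sigma$ maps onto
$V$ with degree $3$. The lines which meet a general line $\ell$ form a line
$\Lambda_\ell\subset\Sigma$, the polar of $\ell$ with respect to a smooth conic.
The pairs $(m,m\cap\ell)$, for $m\in\Lambda_\ell$, form a rational curve
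$\tilde\ell\subset L$, which is a double cover of $\ell$.

Take a general line $\ell$, general points $x,x'\in\ell$, and a second line $m$
through $x$. These data depend on $4$ parameters. We impose on $S$ the three
linear conditions $S|_\ell\ge x+2x'$. The system $|4H|$ restricts to a complete
linear system on the conic $\ell\cup m$. So a general such $S$ is transverse to
$m$ and cuts out $x+2x'+x''$ on $\ell$, with $x''$ general. The resulting
variety of tuples $(\ell,m,x,x',S)$ has dimension $\dim|4H|+1$. Its fibers over
$|4H|$ have dimension at most one. Indeed, not every line is tangent to $S$,
and $(\ell,S)$ determines the other data up to finitely many choices. Hence a
general $S$ occurs in this way, with $\ell$ moving in an irreducible curve
$\Delta\subset\Sigma$.

Now $Y=L\times_VX\ra\Sigma$ is a genus one fibration, and $Y$ dominates $X$.
For general $\ell\in\Delta$ the preimage of $\tilde\ell$ in $Y$ has geometric
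genus one: its normalization is branched over the four points of $\tilde\ell$
above $x$ and $x''$. These curves sweep out an irreducible surface $M$ which is
not of general type. It dominates $\Sigma$, since the lines $\Lambda_\ell$ move.

The covering involution $\iota$ of $Y\ra L$ acts nontrivially on $M$ and
preserves the fibers over $\Sigma$. It fixes the point of $M$ above $(m,x)$,
and this point lies in a smooth fiber. A nontrivial automorphism of a connected
\'etale cover has no fixed points. So $M$ is not \'etale over $\Sigma^\circ$,
and it is an $nt$-multisection. By \ref{cor:nt}, $Y$ and $X$ are stably dense.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{arapura} D. Arapura, S. Archava,
{\em Kodaira dimension of symmetric powers},
Proc. Amer. Math. Soc. {\bf 131} (2003).

\bibitem{BJL} F. Bartsch, A. Javanpeykar, A. Levin,
{\em Symmetric products and puncturing Campana-special varieties},
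arXiv:2412.14931.

\bibitem{BHPT} F. Bogomolov, L. H. Halle, F. Pazuki, S. Tanimoto,
{\em Abelian Calabi--Yau threefolds: N\'eron models and rational points},
Math. Res. Lett. {\bf 25} (2018), 367--392.

\bibitem{BT-ell} F. Bogomolov, Yu. Tschinkel,
{\em On the density of rational points on elliptic fibrations},
J. Reine Angew. Math. {\bf 511} (1999), 87--93.

\bibitem{BT-K3} F. Bogomolov, Yu. Tschinkel,
{\em Density of rational points on elliptic K3 surfaces},
Asian J. Math. {\bf 4} (2000), 351--368.

\bibitem{CCR} B. Cadorel, F. Campana, E. Rousseau,
{\em Hyperbolicity and specialness of symmetric powers},
arXiv:2007.07572.

\bibitem{campana} F. Campana,
{\em Orbifolds, special varieties and classification theory},
Ann. Inst. Fourier {\bf 54} (2004), 499--630.

\bibitem{CP} I. Cheltsov, J. Park,
{\em Weighted Fano threefold hypersurfaces},
J. Reine Angew. Math. {\bf 600} (2006).

\bibitem{CT} I. Cheltsov, Yu. Tschinkel,
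{\em Potential density of rational points on sextic double solids},
arXiv:2610.07479.

\bibitem{CG} X. Chen, F. Gounelas,
{\em Curves of maximal moduli on K3 surfaces},
Forum Math. Sigma {\bf 10} (2022).

\bibitem{FC} G. Faltings, C.-L. Chai,
{\em Degeneration of abelian varieties}, Springer, 1990.

\bibitem{FN} M. Furushima, N. Nakayama,
{\em The family of lines on the Fano threefold $V_5$},
Nagoya Math. J. {\bf 116} (1989).

\bibitem{gross} M. Gross,
{\em A finiteness theorem for elliptic Calabi--Yau threefolds},
Duke Math. J. {\bf 74} (1994).

\bibitem{harris-tsch} J. Harris, Yu. Tschinkel,
{\em Rational points on quartics},
Duke Math. J. {\bf 104} (2000).

\bibitem{HT} B. Hassett, Yu. Tschinkel,
{\em Abelian fibrations and rational points on symmetric products},
Internat. J. Math. {\bf 11} (2000); arXiv:math/9909074.

\bibitem{iliev} A. Iliev,
{\em The Fano surface of the Gushel threefold},
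Compositio Math. {\bf 94} (1994).

\bibitem{kawamata} Y. Kawamata,
{\em Boundedness of $\Q$-Fano threefolds},
Contemp. Math. {\bf 131}, Part 3 (1992).

\bibitem{kollar} J. Koll\'ar,
{\em Unirationality of cubic hypersurfaces},
J. Inst. Math. Jussieu {\bf 1} (2002).

\bibitem{mori} S. Mori,
{\em Flip theorem and the existence of minimal models for 3-folds},
J. Amer. Math. Soc. {\bf 1} (1988).

\bibitem{voisin} C. Voisin,
{\em Hodge theory and complex algebraic geometry II},
Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
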